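\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\Gr}{\widetilde{\mathrm{Gr}}}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[The Steenrod problem for orbifolds]{An elementary solution of \\ the Steenrod problem for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
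Schmaltz proved that the rational homology of a closed orientable orbifold is spanned by embedded suborbifolds on whose normal spaces the isotropy groups act trivially. His proof quotes Thom's multiplication theorem, which in turn rests on Serre's finiteness theorems for homotopy groups.

We give a short proof which uses neither. It is based on one observation: a map into a connected topological monoid extends across a rational equivalence of finite complexes once it has been raised to a suitable power. No Thom spaces, spectral sequences, or Serre classes are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steenrod problem}

Steenrod asked \cite{Eilenberg}: \textit{which homology classes come from fundamental classes of manifolds?} Thom \cite{Thom} showed that embedded submanifolds span the rational homology of any closed orientable manifold. Schmaltz extended this to orbifolds, and used the extension to express polyfold Gromov--Witten invariants as intersection numbers.

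\begin{theorem}[The Steenrod problem for orbifolds, {\cite[Thm.~1.2]{Schmaltz}}]\label{thm:main}
Let $\cO$ be a closed orientable orbifold. Then $H_*(\cO;\Q)$ has a basis of fundamental classes of closed oriented embedded full suborbifolds, each of which has a normal bundle with fiberwise trivial isotropy action.
\end{theorem}

The hard step in \cite{Schmaltz} is a citation of \cite[Thm.~II.25]{Thom}, which pulls back a multiple of any cohomology class from a Thom space. Thom's proof constructs a map on the skeleta of $K(\Z,k)$. One shows by Serre's theory \cite{Serre} that the obstructions lie in finite groups, and then removes them by a lemma on the cohomology of $K(\Z,k)$ with finite coefficients. The shortest accounts known to us, by Belegradek and Kapovitch \cite[Appx.~B]{BK} and by L\^e \cite[\S\S~2,~4]{Le}, both for even $k$, have these same two ingredients.

We prove Theorem~\ref{thm:main}, including the hard step, without either ingredient.

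\subsection{A proof by taking powers}

Let $P$ be the free commutative monoid on the based sphere $S^k$, and let $J$ be the free monoid. Write $P_d$ and $J_r$ for the words of length at most $d$ and $r$. Given a class in $H^k(\cO;\Q)$, we construct maps
\[
\cO\longrightarrow P_d\longrightarrow J_r\longrightarrow
\begin{cases}
S^k & k\text{ odd},\\
\text{a Grassmannian} & k\text{ even}.
\end{cases}
\]
The first exists because $P$ is a $K(\Z,k)$. The second comes from the observation in the abstract (Lemma~\ref{lem:powers}). The third is a formula when $k$ is odd. When $k$ is even, each step from $J_{r-1}$ to $J_r$ adds one cell, so the obstruction is a single element of a homotopy group of $SO(k)$. Lemma~\ref{lem:powers} shows that this element has finite order, and we never need to know that the group is finitely generated. The suborbifold is then the preimage of a point or of a smaller Grassmannian. Both targets are compact and homogeneous, so a rotation achieves transversality.

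Beyond basic algebraic and differential topology, we quote three classical results:
\begin{itemize}
\item the Dold--Thom theorem for spheres (Theorem~\ref{thm:dold-thom});
\item Hopf's theorem on the rational cohomology of $SO(k)$ (Theorem~\ref{thm:hopf});
\item triangulability and Poincar\'e duality for orbifolds (Theorem~\ref{thm:duality}).
\end{itemize}
The first two are proved without spectral sequences in the textbook \cite{Hatcher}. The third is also an input to \cite{Schmaltz}.

In \S~\ref{sec:homotopy} we construct the three maps, with any finite complex in place of $\cO$. In \S~\ref{sec:orbifolds} we take the preimage and prove Theorem~\ref{thm:steenrod}, a more precise form of Theorem~\ref{thm:main}.

\subsection{Relation to earlier work}

Only the route is offered as new, in particular the passage from $P$ to $J$. The statement it leads to, Theorem~\ref{thm:realization}, is known. The odd case is due to Serre \cite{Serre}. The even case goes back to Thom and appears explicitly in \cite{GSW}, \cite[Lem.~B.1]{BK}, and \cite[Thm.~A.1]{Le}.

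Several individual steps also have precedents. Lemma~\ref{lem:powers} is a standard type of argument for $H$-spaces. The space $J$ is due to James \cite{James55}, who also studied maps $P_d\to S^k$ in \cite{James56}; our odd case amounts to finding one of nonzero degree on $S^k$. Lemma~\ref{lem:torsion} is a special case of a theorem of Serre, and Klaus and Kreck \cite{KK} gave an earlier approach to such rational computations without spectral sequences. Removing an obstruction by a self-map of the source is Thom's device. That transverse preimages have trivial normal isotropy is observed in \cite[\S~2.3]{Schmaltz} and, for regular values, in \cite{BB}. Each step that we use is proved below.

\section{Realizing cohomology classes}\label{sec:homotopy}

Homology and cohomology are singular, with rational coefficients unless others are shown. A \textbf{rational equivalence} is a map inducing an isomorphism on rational homology. Throughout this section $k\geq 1$.

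\subsection{Symmetric and reduced products}

Fix a base point $o\in S^k$. Let $J_d$ be the quotient of $(S^k)^d$ in which two tuples are identified if they agree after deleting all entries equal to $o$. Let $P_d=P_d(k)$ be the quotient of $(S^k)^d$ by the symmetric group $\Sigma_d$. Forgetting the order gives a map $J_d\to P_d$, and $J_1=P_1=S^k$. Appending $o$ to a tuple gives increasing unions
\[
J=\bigcup_d J_d,\qquad P=P(k)=\bigcup_d P_d,
\]
the \textbf{reduced product} and the \textbf{infinite symmetric product}. They carry the direct limit topology, so every compact subset lies in a finite stage.

The stages are finite complexes. The space $J_d$ is obtained from $J_{d-1}$ by attaching one cell of dimension $dk$, and $J_d/J_{d-1}$ is the $d$-fold smash power of $S^k$. Concatenation makes $J$ a path-connected topological monoid. See \cite[\S\S~3.2,~3.C,~4.K]{Hatcher} for these constructions.

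\begin{theorem}[Dold--Thom, {\cite{DT}, \cite[\S~4.K]{Hatcher}}]\label{thm:dold-thom}
The space $P$ is a $K(\Z,k)$, and the inclusion $S^k\subset P$ generates $\pi_k(P)$.
\end{theorem}

Thus every integral class of degree $k$ on a finite complex is pulled back from the fundamental class $\iota$ of $P$, which we normalize by $\langle\iota,[S^k]\rangle=1$.

\begin{lemma}\label{lem:symmetric}
For $d\geq1$, put $L_d=S^k$ if $k$ is odd and $L_d=J_d$ if $k$ is even. Then the natural map $L_d\to P_d$ is a rational equivalence. In particular, $H^k(P_d)=\Q\iota$.
\end{lemma}

\begin{proof}
Triangulate $(S^k)^d$ invariantly, and subdivide so that a permutation preserving a simplex fixes it pointwise. The cellular chains of $P_d$ are then the $\Sigma_d$-coinvariants of the chains of $(S^k)^d$. Taking coinvariants is exact over $\Q$, so $H_*(P_d)=H_*((S^k)^d)_{\Sigma_d}$.

For $I\subset\{1,\dots,d\}$, let $s_I$ be the fundamental class of the product of the factors indexed by $I$. These classes form a basis of $H_*((S^k)^d)$. If $k$ is even, $\Sigma_d$ permutes them without signs, so the coinvariants have basis $s_{\{1,\dots,i\}}$, $0\leq i\leq d$. These are the images of the cells of $J_d$, which have even dimension and hence form a basis of $H_*(J_d)$. If $k$ is odd, transposing two elements of $I$ negates $s_I$. Only the classes with $|I|\leq1$ survive, and they give $H_*(S^k)$.
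\end{proof}

\subsection{Extending powers}

For a map $f$ into a monoid, $f^q$ denotes the pointwise $q$th power.

\begin{lemma}[Extension of powers]\label{lem:powers}
Let $j:L\to K$ be a rational equivalence of finite CW complexes, and let $f:L\to G$ be a map to a path-connected topological monoid. Then $f^q\simeq F\circ j$ for some $q\geq1$ and some $F:K\to G$.
\end{lemma}

\begin{proof}
Using a mapping cylinder, assume that $L$ is a subcomplex of $K$. The group $H_*(K,L;\Z)$ is finite, say of order $c$. By the universal coefficient theorem, $c$ annihilates $H^*(K,L;\pi)$ for every abelian group $\pi$.

Since $G$ is a monoid, it is a simple space, and addition in $\pi_i(G)$ is given by pointwise multiplication. Extend $f$ over the $1$-skeleton. Suppose that some power of $f$ has an extension $F$ to $L\cup K^{(i)}$, where $i\geq1$, and let $\theta(F)\in H^{i+1}(K,L;\pi_i(G))$ be its obstruction class. Then
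\[
\theta(F^c)=c\,\theta(F)=0.
\]
Hence $F^c$ extends to $L\cup K^{(i+1)}$ after a change on the $i$-cells outside $L$ \cite[Thm.~7.1]{DK}. Finitely many such steps exhaust $K$.
\end{proof}

\begin{theorem}[Hopf, {\cite[Thm.~3C.4]{Hatcher}}]\label{thm:hopf}
The ring $H^*(SO(k);\Q)$ is an exterior algebra on finitely many generators of odd degree.
\end{theorem}

\begin{lemma}\label{lem:torsion}
If $i\geq2$ is even, then every $\alpha\in\pi_i(SO(k))$ has finite order.
\end{lemma}

\begin{proof}
Rescale Hopf's generators to be integral, and let $k_1,\dots,k_l$ be their degrees. They define a map $j:SO(k)\to\prod_s P(k_s)$. The target has homotopy only in odd degrees, so $j\circ\alpha$ is null-homotopic. By compactness, $j$ and the null-homotopy take values in $K=\prod_s P_d(k_s)$ for some $d\geq 1$.

By Lemma~\ref{lem:symmetric}, $H^*(K)$ is the exterior algebra on the classes $\iota$ of the factors, so $j:SO(k)\to K$ is a rational equivalence. Lemma~\ref{lem:powers}, applied to the identity of $SO(k)$, shows that some power map $g\mapsto g^q$ factors through $j$ up to homotopy. Therefore $q\alpha=0$.
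\end{proof}

\subsection{Maps to spheres and Grassmannians}

Let $\Gr_k(\R^m)$ be the Grassmannian of oriented $k$-planes, and let $BSO(k)=\bigcup_m\Gr_k(\R^m)$. Define a space $B$ and an integral class $u$ of degree $k$ by
\[
(B,u)=
\begin{cases}
(S^k,\ \text{the orientation class}) & k\text{ odd},\\
(BSO(k),\ \text{the Euler class}) & k\text{ even}.
\end{cases}
\]

\begin{lemma}\label{lem:james}
For every $r\geq1$ there is a map $h:J_r\to B$ with $\langle h^*u,[S^k]\rangle\neq0$.
\end{lemma}

\begin{proof}[Proof for odd $k$]
Let $R_y$ be the reflection of $\R^{k+1}$ in $y^\perp$, and put $\rho(y)=R_yR_o$. Since $\rho(o)$ is the identity, the formula
\[
h(y_1,\dots,y_r)=\rho(y_1)\cdots\rho(y_r)\,o
\]
defines a map on $J_r$. On $S^k$ it is the classical map $h(y)=2\langle y,o\rangle y-o$. The preimages of $o$ are $\pm o$, and the derivative at $o$ is twice the identity. Moreover $h(-y)=h(y)$, and the antipodal map preserves orientation. So $h|_{S^k}$ has degree $2$.
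\end{proof}

\begin{proof}[Proof for even $k$]
For $r=1$, take the classifying map of $TS^k$, whose Euler number is $2$. Let $r\geq2$, suppose that $h$ is given on $J_{r-1}$, and let $w\in\pi_{rk-1}(J_{r-1})$ be the attaching class of the top cell of $J_r$. By Lemma~\ref{lem:torsion}, the element
\[
h_*w\in\pi_{rk-1}(BSO(k))\cong\pi_{rk-2}(SO(k))
\]
has finite order $q$.

Apply a based map $S^k\to S^k$ of degree $q$ to every entry of a tuple. This gives a self-map $\psi$ of the pair $(J_r,J_{r-1})$, of degree $q^r$ on $J_r/J_{r-1}$. As $J_{r-1}$ is simply connected, the Hurewicz theorem identifies $\pi_{rk}(J_r,J_{r-1})$ with $H_{rk}(J_r,J_{r-1};\Z)=\Z$, and taking boundaries gives $\psi_*w=q^rw$. Hence $(h\circ\psi)_*w=0$, so $h\circ\psi$ extends from $J_{r-1}$ to $J_r$. Its Euler number on $S^k$ is $q$ times that of $h$.
\end{proof}

\begin{theorem}\label{thm:realization}
Let $A$ be a finite CW complex and let $a\in H^k(A;\Q)$. There are a map $f:A\to B$ and an integer $N\neq0$ with $f^*u=Na$.
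\end{theorem}

\begin{proof}
Choose an integer $m\geq1$ with $ma$ integral. By Theorem~\ref{thm:dold-thom} and compactness, $ma=g^*\iota$ for some $g:A\to P_d$ with $d\geq1$.

Apply Lemma~\ref{lem:powers} to the rational equivalence $L_d\to P_d$ and the inclusion $L_d\subset J$. We obtain a map $F:P_d\to J$ whose restriction to $S^k$ is homotopic to the $q$th power of the inclusion for some $q\geq1$, and hence to a self-map of $S^k$ of degree $q$. Both $F$ and this homotopy take values in some $J_r$. With $h$ as in Lemma~\ref{lem:james}, the integer
\[
c=\langle F^*h^*u,[S^k]\rangle=q\,\langle h^*u,[S^k]\rangle
\]
is nonzero, and $F^*h^*u=c\iota$ by Lemma~\ref{lem:symmetric}. Take $f=h\circ F\circ g$ and $N=cm$.
\end{proof}

\section{The Steenrod problem for orbifolds}\label{sec:orbifolds}

It remains to turn the map of Theorem~\ref{thm:realization} into a suborbifold. From now on, $\cO$ is a closed oriented orbifold of dimension $n$. It need not be connected or effective.

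\subsection{Orbifolds and suborbifolds}\label{subsec:orbifolds}

As in \cite[\S~2.1]{Schmaltz}, present $\cO$ as the orbit space of an \'etale proper groupoid with object manifold $O$. Every morphism extends to an orientation-preserving local diffeomorphism of $O$ over $\cO$. Every object $p$ has a finite isotropy group $\bG(p)$ and arbitrarily small invariant neighborhoods $U$, called \textbf{charts}, with $U/\bG(p)$ open in $\cO$. A map $f$ from $\cO$ to a manifold is \textbf{smooth} if its pullback $\hat f$ to $O$ is smooth.

\begin{definition}
A closed subset $\cX\subset\cO$ is a closed \textbf{embedded full suborbifold} if its preimage $X\subset O$ is an embedded submanifold without boundary. Its orbifold structure is the full subgroupoid on $X$. Its normal bundle has \textbf{fiberwise trivial isotropy action} if $\bG(p)$ acts trivially on $T_pO/T_pX$ for all $p\in X$.
\end{definition}

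A point $p$ is \textbf{regular} if $\bG(p)$ acts trivially on $T_pO$. Finite group actions can be linearized near a fixed point, so regular points are dense, and a small chart at a regular point maps homeomorphically into $\cO$. If the normal bundle of $\cX$ has fiberwise trivial isotropy action, then \emph{every regular point of $\cX$ is regular in $\cO$}. Indeed, $T_pO\cong T_pX\oplus T_pO/T_pX$ as representations of $\bG(p)$.

\subsection{Elementary duality}

\begin{theorem}[{\cite[Prop.~1.2.1]{MP}, \cite{Satake}; see also \cite[Fact~A.4]{Martin}}]\label{thm:duality}
The underlying space of a closed oriented $n$-dimensional orbifold $\cO$ is a finite polyhedron. It has a fundamental class $[\cO]\in H_n(\cO;\Q)$ which restricts to the local orientation at every regular point. Cap product with $[\cO]$ is an isomorphism $H^k(\cO;\Q)\to H_{n-k}(\cO;\Q)$.
\end{theorem}

Write $\PD$ for the inverse isomorphism. Thus $a=\PD(x)$ means that $\langle a\cup b,[\cO]\rangle=\langle b,x\rangle$ for all $b$. For an oriented vector space $V$, let $\mu_V\in H^{\dim V}(V,V\setminus0)$ be the orientation class; an orientation of the zero space is a sign. The dual of a suborbifold can be recognized at its regular points.

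\begin{lemma}\label{lem:dual}
Let $\cX\subset\cO$ be a closed oriented embedded full suborbifold of codimension $k$, and let $t\in H^k(\cO,\cO\setminus\cX)$. Suppose that every regular point of $\cX$ is regular in $\cO$, and is the origin of an oriented coordinate neighborhood $V\times V'$ in which $\cX$ is the oriented subspace $0\times V'$ and $t$ is the pullback of $\mu_V$. Then the image of $t$ in $H^k(\cO)$ is $\PD([\cX])$.
\end{lemma}

\begin{proof}
For an open set $W\supset\cX$ and $b\in H^{n-k}(W)$, put
\[
\lambda(b)=\langle t\cup b,[\cO]\rangle,\qquad\text{where } t\cup b\in H^n(W,W\setminus\cX)=H^n(\cO,\cO\setminus\cX).
\]
This number is unchanged when $W$ shrinks. Since $\cX$ and $\cO$ are compact polyhedra, $\varinjlim_W H^*(W)=H^*(\cX)$ \cite[\S~6.1]{Spanier}. So $\lambda$ is a functional on $H^{n-k}(\cX)$, and we must show that it is evaluation on $[\cX]$. By Theorem~\ref{thm:duality} for $\cX$, this group is spanned by the images $b_p$ of the local orientation classes in $H^{n-k}(\cX,\cX\setminus p)$ at regular points $p$. It suffices to show that $\lambda(b_p)=1$.

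In the coordinates at $p$, let $D\subset V\times0$ be a closed disk centered at $p$, and take $W=\cO\setminus\partial D$. By excision, the pullback of $\mu_{V'}$ to $(D\setminus\partial D)\times V'$ defines a class $b\in H^{n-k}(W,W\setminus D)$. It restricts to $b_p$ on $\cX$. The product $t\cup b\in H^n(W,W\setminus p)$ is the local orientation class $\mu_V\times\mu_{V'}$, so $\lambda(b_p)=1$.
\end{proof}

\subsection{Transversality by rotation}

Let $(M,Y)$ be one of the pairs
\[
(S^k,\{o\}),\qquad \bigl(\Gr_k(\R^m),\Gr_k(\R^{m-1})\bigr)\quad\text{with } m>k.
\]
In both cases $Y$ is a closed cooriented submanifold of codimension $k$, and its Thom class $\tau\in H^k(M,M\setminus Y)$ maps to the orientation class or Euler class $u\in H^k(M)$, respectively. For the Grassmannian, this holds because $Y$ is the transverse zero set of a section of the tautological bundle, namely the orthogonal projection of the last basis vector. In both cases a special orthogonal group $\Gamma$ acts transitively on $M$.

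\begin{proposition}\label{prop:preimage}
For every continuous map $f:\cO\to M$ there is a closed oriented embedded full suborbifold $\cX\subset\cO$ of codimension $k$, whose normal bundle has fiberwise trivial isotropy action, such that $\PD([\cX])=f^*u$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{We make $f$ smooth and transverse to $Y$ by a homotopy.}
Invariant bump functions in charts separate the points of $\cO$. By the Stone--Weierstrass theorem, smooth functions are therefore uniformly dense in the continuous ones. Embed $M$ in a Euclidean space, approximate the components of $f$, and retract a tubular neighborhood onto $M$. This replaces $f$ by a homotopic smooth map.

Cover $\cO$ by finitely many charts $U$. Each map $\Gamma\times U\to M$, $(\gamma,p)\mapsto\gamma\hat f(p)$, is a submersion. By the parametric transversality theorem, for almost every $\gamma$ the map $\gamma\hat f$ is transverse to $Y$ on all these charts, and hence on $O$. Since $\Gamma$ is connected, we may replace $f$ by $\gamma f$.

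\smallskip\noindent
\textbf{Step 2:} \emph{We take $\cX=f^{-1}(Y)$.}
This set is closed, and its preimage $X=\hat f^{-1}(Y)$ is a submanifold of codimension $k$. For $p\in X$ the derivative gives an isomorphism
\begin{equation}\label{eq:normal}
D\hat f_p:\ T_pO/T_pX\longrightarrow T_{\hat f(p)}M/T_{\hat f(p)}Y.
\end{equation}
Every morphism $\phi$ satisfies $\hat f\circ\phi=\hat f$ near its source, so it is compatible with \eqref{eq:normal}. It follows that $\bG(p)$ acts trivially on $T_pO/T_pX$. It also follows that morphisms preserve the coorientation of $X$ pulled back from $Y$. Placing the normal directions first, we obtain an orientation of $\cX$.

A regular point of $\cX$ is regular in $\cO$ by \S~\ref{subsec:orbifolds}. Near such a point, $f$ is an ordinary map of manifolds transverse to $Y$, and the implicit function theorem gives the coordinates required by Lemma~\ref{lem:dual} for $t=f^*\tau$. Hence $\PD([\cX])=f^*u$.
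\end{proof}

\subsection{Solving the Steenrod problem}

\begin{theorem}\label{thm:steenrod}
Let $\cO$ be a closed oriented orbifold of dimension $n$, let $1\leq k\leq n$, and let $x\in H_{n-k}(\cO;\Q)$. There are an integer $N>0$ and a closed oriented embedded full suborbifold $\cX\subset\cO$ of codimension $k$, whose normal bundle has fiberwise trivial isotropy action, such that
\[
[\cX]=N\cdot x.
\]
If $k$ is odd, the normal bundle may be taken to be trivial.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:duality} and~\ref{thm:realization}, there is a map $f:\cO\to B$ with $f^*u=N\cdot\PD(x)$ and $N\neq0$. Since $\cO$ is compact, $f$ takes values in one of the manifolds $M$ above. Proposition~\ref{prop:preimage} gives $\cX$ with $[\cX]=N\cdot x$. If $N<0$, reverse the orientation of $\cX$. If $k$ is odd, then $Y$ is a point and \eqref{eq:normal} trivializes the normal bundle.
\end{proof}

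\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orient $\cO$. Its components are full suborbifolds with normal bundles of rank zero, and their classes form a basis of $H_n(\cO;\Q)$. In each lower degree, choose any basis and replace its elements by the multiples given by Theorem~\ref{thm:steenrod}.
\end{proof}

\begin{remark}[The integer $N$]
The hypothesis $k\geq1$ in Theorem~\ref{thm:steenrod} is necessary: if $\cO$ is connected, no positive multiple of $2[\cO]$ is the class of a suborbifold. If $\PD(x)$ is integral, then $N$ can be chosen to depend only on $n$ and $k$, as in Thom's theorem. To see this, take a CW model of $K(\Z,k)$ with finite skeleta and apply Theorem~\ref{thm:realization} to the fundamental class on its $n$-skeleton. By cellular approximation, $\PD(x)$ is pulled back from that class.
\end{remark}

\begin{remark}[The converse]
In \cite[\S~2.4]{Schmaltz} it is also shown that, for any $\cX$ as in Theorem~\ref{thm:steenrod}, $\PD([\cX])$ is pulled back from the universal Thom class. This is not needed for Theorem~\ref{thm:main}, and the usual collapse proves it. The normal bundle descends to an ordinary oriented vector bundle over $\cX$, which an exponential map identifies with a neighborhood of $\cX$. Collapsing the complement and classifying the bundle gives a map from $\cO$ to the universal Thom space. Lemma~\ref{lem:dual} applies to the pullback of the Thom class.
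\end{remark}

\end{document}
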